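\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ds}{\,\mathrm{d}s}

\title{A short analysis of the diamond-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diamond-free process builds a graph on $n$ vertices by inserting random edges, subject to the rule that no edge may lie in two triangles. Picollelli proved that with high probability it ends with $\Theta(\sqrt{\log n}\cdot n^{3/2})$ edges. We give a short, self-contained proof. We compute the evolution of a single pair of vertices and obtain every statistic we need from it by the product rule. The upper bound then follows from a one-sided estimate and a union bound.
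\end{abstract}

\section{Introduction}

Fix a graph $H$. Starting from the empty graph on $[n]$, the $H$-free process repeatedly inserts an edge chosen uniformly among the non-edges whose insertion leaves the graph $H$-free. It halts at a maximal $H$-free graph $G_M$ with $M=M(H)$ edges. We write \textbf{w.h.p.} for ``with probability tending to $1$ as $n\to\infty$''.

Ruci\'nski and Wormald \cite{RW} treated stars, and Erd\H{o}s, Suen and Winkler \cite{ESW} found $M(K_3)$ up to a logarithmic factor. Bounds of similar precision for other graphs are due to Bollob\'as and Riordan \cite{BR} and to Osthus and Taraz \cite{OT}. Bohman \cite{B} determined the order of $M(K_3)$, and the leading constant is now known as well \cite{BK2,FGM}. For strictly $2$-balanced $H$, Bohman and Keevash \cite{BK} proved a lower bound which they conjectured to be of the right order. Warnke \cite{Wa1} and Wolfovitz \cite{Wo} confirmed this for $K_4$, and a recent preprint of He \cite{He} announces the general case.

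The diamond $K_4^-$, which consists of two triangles sharing an edge, has the same $2$-density as a triangle. It is therefore not strictly $2$-balanced, and these results do not cover it. Picollelli \cite{P} analysed it directly, and our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Picollelli]\label{thm:main}
W.h.p. $M(K_4^-)=\Theta(\sqrt{\log n}\cdot n^{3/2})$. Indeed, w.h.p. all degrees in $G_M$ are $\Theta(\sqrt{n\log n})$.
\end{theorem}

Following \cite{P}, call an edge \textbf{blue} if it completed no triangle when it was inserted. We also recover the second main result of that paper.

\begin{theorem}[Picollelli]\label{thm:blue}
For some constant $\gamma$, w.h.p. the graph of blue edges of $G_M$ has independence number less than $\gamma\sqrt{n\log n}$.
\end{theorem}

The only results we use without proof are the inequalities of Chernoff, Doob and Gronwall.

\subsection{Comparison with the Original Proof}

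Both proofs use the differential equations method \cite{W}. Picollelli follows nine kinds of random variable and checks the hypotheses of a general lemma \cite[Lemma 7.3]{BK} for each in turn. He then applies that lemma twice more, to the degrees and to the ``weakly open'' pairs inside large vertex sets. Three changes remove most of this work.

First, each of our statistics is an average over $w$ of a function of the pair $uw$ times a function of the pair $vw$. The two factors rarely change at the same moment, so the drift obeys the product rule. One calculation then handles all the statistics, degrees included.

Second, we run the process on a clock that speeds up as the available pairs become scarce. The equations for one pair then have bounded coefficients and explicit solutions, and we never divide by the random number of available pairs. A single error term suffices.

Third, for the upper bound we include in the union bound a list of the neighbourhoods that meet a given set heavily. The pairs they cover can then be discarded in advance, and the others need only a one-sided estimate.

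Several ideas come from earlier work. Tracking codegree counts, and bounding the independence number after separating the heavy vertices, are from Bohman \cite{B}. The classes of pairs, the device of ignoring one common neighbour, and the trajectories (in another parametrisation) are Picollelli's. He predicted their product form heuristically and checked it against his equations. Random arrival times are standard for these processes; see \cite{ESW,OT,He}. The combination of martingales with Gronwall's inequality goes back to Kurtz \cite{Ku}; see also \cite{DN,Wa2}. Our enlarged union bound is in the spirit of the configurations of Warnke \cite{Wa1}.

\subsection{Random Variables}

Let $G$ be a diamond-free graph on $[n]$, with neighbourhoods $N(v)$. An edge is \textbf{free} if it lies in no triangle. A \textbf{cherry} over a pair $uw$ is a path $uxw$ in $G$. Its \textbf{apex} is $x$, and it is \textbf{free} if both its edges are. A non-edge $e$ is \textbf{open} if $G+e$ is diamond-free, and \textbf{clean} if there is no cherry over it. Thus a non-edge is open if and only if it is clean or has exactly one cherry, which is free. An edge is blue if and only if it was clean just before its insertion.

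For $t\ge0$ put
\[
f=\frac{\tanh(\sqrt2\,t)}{\sqrt2},\qquad d=\frac{3t-f}{2},\qquad a=\exp(-d^2),\qquad \rho=\frac{1}{a\sqrt n}.
\]
Then $0\le f\le1$, $t\le d\le 3t/2$, and
\begin{equation}\label{eq:ode}
f'=1-2f^2,\qquad d'=1+f^2,\qquad -a'/a=2d(1+f^2).
\end{equation}
Give each pair an independent Poisson clock of intensity $\rho(t)$, and insert the pair if it is open when its clock rings. Each inserted edge is uniform among the open pairs, so this is the diamond-free process. Let $G(t)\subseteq G_M$ be the graph at time $t$.

Given $t$, $G$, a pair $e$ and a vertex $v\notin e$, we define five \textbf{features} of $(e;v)$:
\begin{align*}
I&=1,\\
A&=a^{-1}\,\one[e\text{ is a non-edge having no cherry with apex other than }v],\\
B&=a^{-1}\,\one[e\text{ is a non-edge having exactly one such cherry, and that cherry is free}],\\
E&=\sqrt n\,\one[e\text{ is an edge}],\\
F&=\sqrt n\,\one[e\text{ is a free edge}].
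\end{align*}
For distinct vertices $u,v$ and features $\phi\in\{I,A,B,E,F\}$ and $\psi\in\{I,A,B\}$, our \textbf{statistics} are
\[
\ip\phi\psi_{uv}=\frac1n\sum_{w\ne u,v}\phi(uw;v)\,\psi(vw;u).
\]
We extend this notation bilinearly. Note that $\sqrt n\,\ip EI_{uv}$ differs from the degree of $u$ by at most $1$.

\subsection{Trajectories}

The following table assigns to each feature $\phi$ a predicted drift $\Lambda\phi$ and a predicted average $\overline\phi$.
\[
\begin{array}{c|ccccc}
\phi&I&A&B&E&F\\ \hline
\Lambda\phi&\quad0\quad&\quad0\quad&2fA-4fB&A+B&A-2fF\\
\overline\phi&1&1&f^2&d&f
\end{array}
\]
Extending the bar linearly, we see from \eqref{eq:ode} that every feature satisfies
\begin{equation}\label{eq:bar}
\overline\phi{}\,'=\overline{\Lambda\phi}.
\end{equation}
We will show that $\ip\phi\psi_{uv}$ stays close to $\overline\phi\,\overline\psi$. Define the error
\[
\delta=\delta(t,G)=\max\left|\ip\phi\psi_{uv}-\overline\phi\,\overline\psi\right|,
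\]
where the maximum is over all the statistics.

\subsection{Results}

Let $\mu\le1/9$ be a sufficiently small positive constant and put $T=\mu\sqrt{\log n}$. Call a graph \textbf{sparse} if its degrees are at most $n^{1/2+\mu}$ and its codegrees are at most $n^\mu$.

\begin{theorem}\label{thm:track}
W.h.p. $G(T)$ is sparse and $\delta(t,G(t))\le n^{-1/6}$ for all $t\le T$.
\end{theorem}

Let $\mathcal G$ denote the event in this theorem. On $\mathcal G$, every degree in $G(T)$ is $(d(T)+o(1))\sqrt n$, and so
\begin{equation}\label{eq:deg}
T\sqrt n/2\le |N(u)|\le 2T\sqrt n\qquad\text{in $G(T)$, for all }u.
\end{equation}
This gives the lower bounds in Theorem \ref{thm:main}. Next let $\gamma=144/\mu$ and $k=\lceil\gamma\sqrt{n\log n}\rceil$.

\begin{theorem}\label{thm:indep}
W.h.p. every set of $k$ vertices contains a blue edge of $G(T)$.
\end{theorem}

This implies Theorem \ref{thm:blue}. It also gives the upper bounds in Theorem \ref{thm:main}. Indeed, the edges inside a neighbourhood of $G_M$ are pairwise disjoint, so a vertex of degree at least $2k$ would yield an independent set of size $k$.

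Section \ref{sec:prelim} collects some elementary tools. Sections \ref{sec:lower} and \ref{sec:upper} prove Theorems \ref{thm:track} and \ref{thm:indep}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large, $0\le t\le T$, graphs are diamond-free, and $g$ ranges over the open pairs. Constants in $O(\cdot)$ are absolute, and in particular independent of $\mu$. We write $\tO(m)$ for a quantity of absolute value at most $Cn^{C\mu}m$ with $C$ absolute. Only finitely many such constants occur, and we choose $\mu$ so that all these factors $Cn^{C\mu}$ are at most $n^{1/100}$ for large $n$. Since $1/a\le\exp(9T^2/4)\le n^{\mu/4}$, we have $T=\tO(1)$, $1/a=\tO(1)$ and $\rho=\tO(n^{-1/2})$.

\subsection{A Martingale Inequality}

The following estimate is standard (compare \cite{DN}).

\begin{lemma}\label{lem:mart}
Let $\xi(t,G,g)$ be a measurable function with $|\xi|\le J$ and $\rho\sum_g|\xi|\le V$ for all $t$ and $G$. Let $\Sigma(t)$ be the sum of $\xi(s,G(s-),g)$ over the edges $g$ inserted at times $s\le t$, and put
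\[
R(t)=\Sigma(t)-\int_0^t\rho(s)\sum_g\xi(s,G(s),g)\ds .
\]
Then for $0<\lambda\le VT$,
\[
\Pr\Big(\sup_{t\le T}|R(t)|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{4JVT}\Big).
\]
\end{lemma}

\begin{proof}
Let $\theta=\pm\lambda/(2JVT)$. The bounded process
\[
L(t)=\exp\Big(\theta\Sigma(t)-\int_0^t\rho\sum_g\big(\exp(\theta\xi)-1\big)\ds\Big)
\]
is a martingale with $L(0)=1$: each $g$ multiplies it by $\exp(\theta\xi)$ at rate $\rho$, and the integral cancels the resulting drift. As $|\theta\xi|\le1$, we have $\exp(\theta\xi)-1\le\theta\xi+\theta^2J|\xi|$. Hence $L(t)\ge\exp(\theta R(t)-\theta^2JVT)$. Apply Doob's maximal inequality for each sign of $\theta$.
\end{proof}

For a function $X(t,G)$ that is smooth in $t$, define its jumps and its \textbf{drift} by
\[
\Delta_gX=X(t,G+g)-X(t,G),\qquad \D X=\partial_tX+\rho\sum_g\Delta_gX.
\]
If $\xi=\Delta_gX$ at all the states visited by the process, then
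\begin{equation}\label{eq:dynkin}
X(t,G(t))=X(0,G(0))+\int_0^t\D X\ds+R(t).
\end{equation}
If instead $\xi\ge\Delta_gX$ at these states, with equality for each edge actually inserted, then \eqref{eq:dynkin} holds with ``$\ge$''.

\subsection{Sparse Graphs}

\begin{lemma}\label{lem:sparse}
W.h.p. $G(T)$ is sparse.
\end{lemma}

\begin{proof}
The pairs whose clocks ring by time $T$ form a binomial random graph containing $G(T)$, with edge probability at most $\int_0^T\rho\ds\le n^{\mu/3-1/2}$. Its degrees and codegrees are binomial, with means at most $n^{1/2+\mu/3}$ and $n^{2\mu/3}$. Apply Chernoff's inequality and a union bound.
\end{proof}

For a pair $e$, let $\Gamma(e)$ be the set of pairs $e'$ such that $e$, $e'$ and some edge of $G$ are the three sides of a triangle in $K_n$. In a sparse graph,
\begin{equation}\label{eq:gamma}
|\Gamma(e)|=\tO(\sqrt n),\qquad |\Gamma(e)\cap\Gamma(e')|=\tO(1)\quad\text{for }e\ne e'.
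\end{equation}
The first bound follows from the degree bound. For the second, if $e$ and $e'$ are disjoint, then only four pairs meet both. If $e=xy$ and $e'=xy'$, then a common member is either $yy'$ or a pair $xz$ with $z\in N(y)\cap N(y')$.

\section{The Lower Bound -- Proof of Theorem \ref{thm:track}}\label{sec:lower}

\subsection{One Pair}

Let $Y(e)$ be the set of open pairs in $\Gamma(e)$. These are the pairs whose insertion creates a new cherry over $e$. For a non-edge $e$, let $Z(e)\subseteq Y(e)$ consist of those for which the new cherry is free after the insertion.

\begin{lemma}\label{lem:rates}
If $e$ is a non-edge, then $\rho|Y(e)|=-a'/a+O(\delta)$ and $\rho|Z(e)|=2f+O(\delta)$. If $e$ is a free edge, then $\rho|Y(e)|=2f+O(\delta)$.
\end{lemma}

\begin{proof}
Let $e=uv$. We count the members of the form $vw$, where $w\in N(u)$. Those containing $u$ are counted symmetrically, and supply the factor $2$.

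Suppose $e$ is a non-edge. Then $u$ is not the apex of a cherry over $vw$, so $vw$ is open exactly when $(A+B)(vw;u)\ne0$. These pairs contribute $\ip E{A+B}_{uv}=d(1+f^2)+O(\delta)$ to $\rho|Y(e)|$, and \eqref{eq:ode} gives the first claim. The new cherry is free exactly when $uw$ is free and $vw$ is clean, so the contribution to $\rho|Z(e)|$ is $\ip FA_{uv}=f+O(\delta)$.

Suppose $e$ is a free edge. Then $vuw$ is a cherry over $vw$. So $vw$ is open exactly when it is a non-edge with no other cherry and $uw$ is free. The contribution to $\rho|Y(e)|$ is again $\ip FA_{uv}$.
\end{proof}

\begin{lemma}\label{lem:one}
If $G$ is sparse, then every feature $\phi$ of $(e;v)$ satisfies
\[
\D\phi=\Lambda\phi+O(\delta)(A+\phi)+\tO(n^{-1/2}),
\]
except for an additional error $\tO(1)$ when $\phi\in\{E,F\}$ and $v$ is the apex of a cherry over $e$.
\end{lemma}

\begin{proof}
The case $\phi=I$ is trivial. For $A$ and $B$ we may disregard $g=e$ and the at most two members of $Y(e)$ that create a cherry with apex $v$, since they contribute $\tO(\rho)=\tO(n^{-1/2})$ to the drift.

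Once $A$ is zero it stays zero, and if $A\ne0$ it is set to zero by the pairs in $Y(e)$. By Lemma \ref{lem:rates},
\[
\D A=(-a'/a-\rho|Y(e)|)A+\tO(\rho)=O(\delta)A+\tO(\rho).
\]
The feature $B$ can become non-zero only when $A\ne0$, and it then does so through the pairs in $Z(e)$. If $B\ne0$ and its cherry has edges $e_1,e_2$, then it is set to zero by the pairs in $Y(e)\cup Y(e_1)\cup Y(e_2)$. By \eqref{eq:gamma} these three sets overlap in $\tO(1)$ pairs. The term $\partial_tB=-(a'/a)B$ cancels the main term from $Y(e)$, so Lemma \ref{lem:rates} gives
\[
\D B=(2f+O(\delta))A-(4f+O(\delta))B+\tO(\rho).
\]
Finally, as $\rho\sqrt n=1/a$,
\[
\D E=a^{-1}\one[e\text{ is open}],\qquad \D F=a^{-1}\one[e\text{ is clean}]-(2f+O(\delta))F.
\]
The two indicator terms equal $A+B$ and $A$ unless $v$ is the apex of a cherry over $e$. In that case they differ from these values by at most $1/a$.
\end{proof}

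\subsection{Two Pairs}

Fix a statistic $\ip\phi\psi_{uv}$, and write $\phi_w=\phi(uw;v)$ and $\psi_w=\psi(vw;u)$. The first two parts of the next lemma will give concentration. The third bounds the error in the product rule.

\begin{lemma}\label{lem:two}
If $G$ is sparse, then
\begin{enumerate}
\item[(i)] $\sum_w|\Delta_g(\phi_w\psi_w)|=\tO(n^{1/2})$ for each open pair $g$;
\item[(ii)] $\sum_{g,w}|\Delta_g(\phi_w\psi_w)|=\tO(n^{3/2})$;
\item[(iii)] $\sum_{g,w}|\Delta_g\phi_w\,\Delta_g\psi_w|=\tO(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix $w$. Let $S_w$ consist of $uw$ and, if $B(uw;v)\ne0$, the two edges of the corresponding cherry. A pair that changes $\phi_w$ is either $uw$ or a member of $\Gamma(e)$ for some $e\in S_w$. Define $S'_w$ in the same way for $(vw;u)$ and $\psi_w$. By \eqref{eq:gamma}, only $\tO(\sqrt n)$ pairs change either factor, and only $\tO(1)$ pairs change both if $S_w\cap S'_w=\emptyset$. No member of $S_w$ contains $v$, and no member of $S'_w$ contains $u$. So these sets are disjoint unless both come from cherries with the same apex. In that case $w$ belongs to
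\[
W=\bigcup_{x\in N(u)\cap N(v)}N(x),\qquad\text{where } |W|=\tO(\sqrt n).
\]

Next fix $g$. Let $Q$ consist of $g$ and the other two edges of the triangle it completes, if there is one. The features $E,F$ change only on $Q$. The features $A,B$ of $(e;x)$ change only if $e=g$, or if $e\in\Gamma(e')$ for some $e'\in Q$ with $x\notin e'$. Here $e'$ is either $g$, as an edge of a new cherry, or an edge of an old cherry that ceases to be free.

\emph{Case 1: $\phi\in\{I,A,B\}$.} Every term in the three sums is $\tO(1)$. A given $g$ changes $\tO(\sqrt n)$ products, which proves (i). Each product is changed by $\tO(\sqrt n)$ pairs, which proves (ii). In (iii), each $w\notin W$ contributes $\tO(1)$ and each $w\in W$ contributes $\tO(\sqrt n)$.

\emph{Case 2: $\phi\in\{E,F\}$.} Every term is $\tO(\sqrt n)$. It suffices to show that the three sums have $\tO(1)$, $\tO(n)$ and $\tO(\sqrt n)$ non-zero terms, respectively. Note that if $w\notin N(u)$, then only $g=uw$ can change $\phi_w$ or $\phi_w\psi_w$.

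For (i), set aside the $O(1)$ vertices $w$ with $uw\in Q$ or $vw=g$. Any other changed product has $w\in N(u)$ and $\Delta_g\psi_w\ne0$. Hence $vw\in\Gamma(uv)\cap\Gamma(e')$ for some $e'\in Q$ with $u\notin e'$. As $e'\ne uv$, there are $\tO(1)$ such $w$ by \eqref{eq:gamma}.

For (ii), each of the $\tO(\sqrt n)$ vertices $w\in N(u)$ gives $\tO(\sqrt n)$ non-zero terms, and every other $w$ gives at most one.

For (iii), each $w\in N(u)$ gives $\tO(1)$ non-zero terms, since then $S_w=\{uw\}$ is disjoint from $S'_w$. If $w\notin N(u)$, the only candidate is $g=uw$. Any new cherry it creates over $vw$ has the ignored apex $u$. It can therefore change $\psi_w$ only by putting an edge of a cherry $vxw$ into a triangle. That triangle must be $uxw$, so $w\in W$.
\end{proof}

\subsection{Bounding the Error}

Suppose $G$ is sparse and $\delta\le1$, so that every statistic is $O(1+t)$. By the definition of the drift,
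\[
\D\ip\phi\psi_{uv}=\frac1n\sum_w\big(\psi_w\,\D\phi_w+\phi_w\,\D\psi_w\big)+\frac\rho n\sum_{g,w}\Delta_g\phi_w\,\Delta_g\psi_w.
\]
The last term is $\tO(n^{-1/2})$ by Lemma \ref{lem:two}(iii). Substitute Lemma \ref{lem:one} into the first sum. Its exceptional error occurs only in $\D\phi_w$ with $w\in N(v)$, and so contributes $\tO(n^{-1/2})$. Its other errors contribute
\[
O(\delta)\big(\ip{A+\phi}\psi_{uv}+\ip\phi{A+\psi}_{uv}\big)+\tO(n^{-1/2})\big(\ip I\psi_{uv}+\ip\phi I_{uv}\big).
\]
The main term is $\ip{\Lambda\phi}\psi_{uv}+\ip\phi{\Lambda\psi}_{uv}$. Since $\Lambda\psi$ involves only $A$ and $B$, this is a combination of statistics with bounded coefficients. It therefore equals $\overline{\Lambda\phi}\;\overline\psi+\overline\phi\;\overline{\Lambda\psi}+O(\delta)$. By \eqref{eq:bar},
\begin{equation}\label{eq:drift}
\D\ip\phi\psi_{uv}=\big(\overline\phi\,\overline\psi\big)'+O\big((1+t)\delta\big)+\tO(n^{-1/2}).
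\end{equation}

For each statistic, apply Lemma \ref{lem:mart} with $\xi=\Delta_g\ip\phi\psi_{uv}$ when $G$ is sparse and $\xi=0$ otherwise. By Lemma \ref{lem:two}(i) and (ii), we may take $J=\tO(n^{-1/2})$ and $1\le V=\tO(1)$. With $\lambda=n^{-1/5}$, the failure probability is at most $2\exp(-n^{1/20})$. There are $O(n^2)$ statistics. So, using Lemma \ref{lem:sparse}, w.h.p. $G(T)$ is sparse and all the corresponding $|R(t)|$ stay below $n^{-1/5}$. Assume this holds.

Write $\delta(t)=\delta(t,G(t))$, and note that $\delta(0)=2/n$. Let $\tau$ be the first time at which this right-continuous function is at least $1$, with $\tau=T$ if there is no such time in $[0,T]$. By \eqref{eq:dynkin} and \eqref{eq:drift}, for an absolute constant $C$ and all $t\le\tau$,
\[
\delta(t)\le2n^{-1/5}+C\int_0^t(1+s)\delta(s)\ds.
\]
Gronwall's inequality now gives, for all $t\le\tau$,
\[
\delta(t)\le2n^{-1/5}\exp\big(C(T+T^2/2)\big)=\tO(n^{-1/5})\le n^{-1/6}.
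\]
In particular $\delta(\tau)<1$, so $\tau=T$. This proves Theorem \ref{thm:track}.\qed

\section{Independence Number -- Proof of Theorem \ref{thm:indep}}\label{sec:upper}

Put $h=n^{1/3}$. An insertion \textbf{spoils} a pair if the pair is clean before it and not after it. Call a set $P$ of pairs \textbf{tame} if no insertion up to time $T$ spoils more than $3h$ members of $P$. We show that a fixed large set is very unlikely to be tame and avoid the blue edges, and then that few sets need to be considered.

\begin{lemma}\label{lem:fixed}
Fix a set $P$ of at least $k^2/3$ pairs. The probability that $\mathcal G$ holds, $P$ is tame, and $P$ contains no blue edge of $G(T)$ is at most $4n^{-6k}$.
\end{lemma}

\begin{proof}
Let $X(t,G)$ be $a^{-1}$ times the number of clean pairs in $P$, so that $X$ starts at $|P|$. Call $(t,G)$ \textbf{good} if $\delta(t,G)\le n^{-1/6}$. On $\mathcal G$ all the states $(t,G(t))$ are good, and by continuity so are the states $(t,G(t-))$. A clean pair $e$ is spoiled by exactly $|Y(e)|+1$ open pairs. Hence at a good state Lemma \ref{lem:rates} gives
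\[
-\rho\sum_g\Delta_gX=\big(-a'/a+O(n^{-1/6})\big)X=\tO(|P|),\qquad\text{and so}\qquad \D X=\tO(n^{-1/6}|P|).
\]

Let $\xi=\Delta_gX$ if the state is good and $g$ spoils at most $3h$ members of $P$, and let $\xi=0$ otherwise. As $\Delta_gX\le0$, we always have $\Delta_gX\le\xi\le0$. Apply Lemma \ref{lem:mart} with $J=3hn^{\mu}$, $|P|\le V=\tO(|P|)$ and $\lambda=|P|/4$. Since $|P|\ge n$, the failure probability is at most
\[
2\exp\big(-n^{-1/100}|P|/h\big)\le2\exp(-n^{3/5})\le2n^{-6k}.
\]
Outside this event, if $\mathcal G$ holds and $P$ is tame, the one-sided form of \eqref{eq:dynkin} gives
\begin{equation}\label{eq:many}
X(t,G(t))\ge|P|-\tO(n^{-1/6}|P|)-|P|/4\ge|P|/2\qquad\text{for all }t\le T.
\end{equation}

Now apply Lemma \ref{lem:mart} to a second function. Let $\xi=|P|/(2X)$ if $X\ge|P|/2$ and $g$ is a clean pair in $P$, and let $\xi=0$ otherwise. We may take $J=1$ and $V=|P|/(2\sqrt n)$, and $\rho\sum_g\xi=V$ whenever $X\ge|P|/2$. If \eqref{eq:many} holds and $P$ contains no blue edge of $G(T)$, then $\Sigma(T)=0$ and $R(T)=-VT$. This has probability at most $2\exp(-VT/4)$, and
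\[
\frac{VT}{4}\ge\frac{k^2T}{24\sqrt n}\ge\frac{\gamma\mu}{24}\,k\log n=6k\log n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:family}
There is a deterministic family $\mathcal P$ of at most $n^{5k}$ sets, each consisting of at least $k^2/3$ pairs, with the following property. On $\mathcal G$, for every set $U$ of $k$ vertices, some tame $P\in\mathcal P$ satisfies $P\subseteq\binom U2$.
\end{lemma}

\begin{proof}
For a $k$-set $U$ and a set $\Pi\subseteq[n]\times U$ with $|\Pi|\le2k$, let $P(U,\Pi)$ be the set of pairs $xy\in\binom U2$ for which no $w$ has both $(w,x)\in\Pi$ and $(w,y)\in\Pi$. Let $\mathcal P$ consist of those sets $P(U,\Pi)$ that have size at least $k^2/3$. Then $|\mathcal P|\le n^k(nk+1)^{2k}\le n^{5k}$.

Assume $\mathcal G$, fix $U$, and take neighbourhoods in $G(T)$. Call $w$ \textbf{heavy} if $|N(w)\cap U|>h$, and let
\[
\Pi=\{(w,x): w\text{ is heavy and }x\in N(w)\cap U\}.
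\]
Put $\ell=\lceil2k/h\rceil=n^{1/6+o(1)}$. By inclusion--exclusion and the codegree bound, for any set of at most $\ell$ vertices $w$ the sizes $|N(w)\cap U|$ sum to at most $k+\ell^2n^\mu<2k$. For $\ell$ heavy vertices the sum would exceed $2k$. So there are fewer than $\ell$ heavy vertices, and $|\Pi|<2k$. By \eqref{eq:deg} all degrees are at most $k/10$, so $P=P(U,\Pi)$ satisfies
\[
|P|\ge\binom k2-\frac{|\Pi|}{2}\cdot\frac{k}{10}\ge\frac{k^2}{3}.
\]
Thus $P\in\mathcal P$.

Apart from itself, an inserted edge $xw$ spoils only pairs $xy$ with $y\in N(w)$ and pairs $wy$ with $y\in N(x)$. If a pair of the first kind lies in $P$, then $w$ is a common neighbour of its ends and so is not heavy. Hence $P$ contains at most $h$ pairs of the first kind, and likewise at most $h$ of the second. Therefore $P$ is tame.
\end{proof}

By these two lemmas, the probability that some $k$-set contains no blue edge of $G(T)$ is at most
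\[
\Pr(\mathcal G\text{ fails})+n^{5k}\cdot4n^{-6k}=o(1).
\]
This proves Theorem \ref{thm:indep}, and with it Theorems \ref{thm:main} and \ref{thm:blue}.\qed

\section{Concluding Remarks}

The time variable of \cite{P} corresponds to $d/2$, and the function $r$, defined there implicitly, corresponds to $f/2$. Up to normalisation, the nine trajectories of that paper are among the products $\overline\phi\,\overline\psi$. Lemma \ref{lem:two}(iii) explains why its system of equations has a solution of this form.

Like the original proof, ours follows the process only until a small constant multiple of $\sqrt{\log n}\cdot n^{3/2}$ edges are present. It does not determine the leading constant of $M(K_4^-)$, nor does it address Picollelli's conjecture that asymptotically two thirds of the final edges are blue.

\end{document}
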